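\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\eps}{\varepsilon}
\newcommand{\Ot}{\tilde{O}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ee}{\mathrm{e}}
\DeclareMathOperator{\tr}{tr}

\title{Dynamic Electrical Flows from Static Vertex Sparsifiers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Goranci, Henzinger and Peng showed that the energy of electrical flows in a fully dynamic $n$-vertex planar graph can be $(1+\eps)$-approximated with $\Ot(r\eps^{-2})$ worst-case update time and $\Ot((r+n/\sqrt r)\eps^{-2})$ worst-case query time. They extended this to minor-free graphs at the cost of a factor $n^{\xi}$ in the update time.

We give a simpler proof of their theorem. Our data structure is never modified after it is built: an update is written to a list, and a query reads the list. We also construct the required vertex sparsifiers from scratch, by one random elimination procedure, so that no Laplacian solver or sparsification theorem is assumed. Apart from textbook facts, the proof uses only the separator theorem and Lieb's trace inequality.
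\end{abstract}

\section{Introduction}

A \emph{fully dynamic} graph algorithm answers questions about a graph whose edges are being inserted and deleted, and tries to do so without reading the whole graph each time. In planar and minor-free graphs, a natural approach is to cut the graph into regions with small boundaries. Each region is then replaced by a \emph{vertex sparsifier}, a small graph on its boundary that behaves like the region when seen from outside. Goranci, Henzinger and Peng~\cite{GHP17} used this approach to obtain the first algorithm for electrical flows in these graphs with sublinear update and query times.

Their algorithm repairs the regions and their sparsifiers after every update. In this paper we show that their trade-off requires no repairs at all. This leads to a proof that is short even with the construction of the sparsifiers included.

\subsection{Our Results}

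Let $G$ be a simple undirected graph on a fixed set of $n$ vertices, in which an edge of weight $w>0$ is a resistor of resistance $1/w$. The \emph{$s$--$t$ electrical flow} is the unit flow $f$ from $s$ to $t$ with the least energy $\sum_e f_e^2/w_e$. This energy is the \emph{effective resistance} $R_G(s,t)$, which is $\infty$ if $s$ and $t$ are disconnected. The dynamic \emph{all-pairs electrical flow} problem has three operations:
\begin{itemize}
\item \textsc{Insert}$(u,v,w)$ adds an edge $uv$ of weight $w$.
\item \textsc{Delete}$(u,v)$ removes the edge $uv$.
\item \textsc{ElectricalFlow}$(s,t)$, for $s\ne t$, asks for a \emph{$(1+\eps)$-approximation} of the energy, that is, a number between $R_G(s,t)$ and $(1+\eps)R_G(s,t)$.
\end{itemize}
We prove the following theorem.\footnote{We write $\Ot(f)$ for $O(f\cdot\mathrm{polylog}(nf))$. ``With high probability'' means with probability at least $1-n^{-c}$, for any desired constant $c$. Here $n$ is always the number of vertices of the dynamic graph, even when a subroutine runs on a smaller graph. Operations on real numbers, including square roots and drawing a uniform number from $[0,1]$, take unit time.}

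\begin{theorem}\label{thm:main}
Fix an integer $h>0$, and let $\eps\in(0,1)$ and $r\ge1$. Let $G$ be an $n$-vertex graph with positive edge weights that is $K_h$-minor-free at all times. After $\Ot(n\eps^{-2})$ preprocessing time, updates can be handled in $O(r\eps^{-2})$ worst-case time and queries in $\Ot((\sqrt n+n/\sqrt r)\eps^{-2})$ worst-case time. Each answer is a $(1+\eps)$-approximation with high probability.
\end{theorem}

The main theorem of~\cite{GHP17} (Theorem~1.1 there) has query time $\Ot((r+n/\sqrt r)\eps^{-2})$ and update time $\Ot(n^\xi r\eps^{-2})$ for any constant $\xi>0$, with $\xi=0$ for planar graphs. It follows from Theorem~\ref{thm:main}, because $\sqrt n\le r+n/\sqrt r$ and planar graphs are $K_5$-minor-free.

\paragraph{Remark.} The factor $n^\xi$ disappears only because of the linear-time separator algorithm of Bonnet et al.~\cite{BKLLM26}, and the simplification does not depend on it. With the older separator algorithms of~\cite{LT79,KR10}, the same proof gives the bounds of~\cite{GHP17}.

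\subsection{Our Techniques}

The proof in~\cite{GHP17} maintains an $r$-division. An update may create regions and boundary vertices, and the affected sparsifiers are recomputed. For worst-case bounds, a second copy of the structure is built in the background and then made to catch up with the updates it missed. Two static algorithms of Durfee et al.~\cite{DKPRS17} are used without proof, one for approximate Schur complements and one for effective resistances. We simplify both the dynamic and the static part.

For the dynamic part, we split the graph recursively down to single edges and store a sparsifier for every region of the resulting tree. A list of $k$ updates spoils only the regions on $O(k)$ root-to-leaf paths. The regions hanging off these paths cover the rest of the graph, their stored sparsifiers are still valid, and they have $\Ot(\sqrt{nk})$ boundary vertices in total. A query just takes their union with the few edges not covered. Building a new tree every $k\approx n/r$ updates costs about $r$ per update, and $\sqrt{nk}\approx n/\sqrt r$. This is the whole trade-off. Nothing has to catch up, since an old tree can be used as it stands.

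For the static part, we analyze one procedure, which samples edges and then eliminates vertices in random order. Its input includes upper bounds on the importance of each edge, called scores. Run with trivial scores, it yields good scores. Run with good scores, it removes the interior vertices of a region. Run again, it removes the surplus edges. Run with two terminals, it answers the query.

\subsection{Related Work}

The ingredients we use are known, and our contribution is the short route through them. Answering a query from the regions that hang off $k$ paths of a separator tree is an idea from planar distance oracles. It goes back to Fakcharoenphol and Rao~\cite{FR06}, and the version closest to ours is the $\Ot(\sqrt{nk})$-time oracle for $k$ failures of Charalampopoulos, Mozes and Tebeka~\cite{CMT19}. Abraham, Chechik and Gavoille~\cite{ACG12} also derive a dynamic distance oracle from a failure-tolerant one.

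Separator trees of approximate Schur complements appear in a second paper of Goranci, Henzinger and Peng~\cite{GHP18}. It achieves $\Ot(\sqrt n\eps^{-2})$ time per operation in planar graphs, a bound that we do not reprove. Dong et al.~\cite{DGGLPSY22} update such a tree under $k$ weight changes in $\Ot(\sqrt{nk})$ time, for fixed accuracy. Both works recompute sparsifiers from those of the children, so they must control the error across levels, and~\cite{GHP18} must also track changing boundaries. Neither issue arises here. For general graphs, amortized bounds are given in~\cite{DGGP19,CGHPS20} and, for insertions only, in~\cite{GKPZZ26}.

The elimination rule in Section~\ref{sec:schur} and its use of the triangle inequality are due to Kyng and Sachdeva~\cite{KS16}. Our potential argument is a condensed form of their analysis and of Tropp's account of it~\cite{Tro19}. Sampling by scores and estimating scores by random projection are due to Spielman and Srivastava~\cite{SS11}. Lemma~\ref{lem:schur} and the plan ``estimate, eliminate, sparsify'' are from~\cite{DKPRS17}, where the first and last steps call separate algorithms.

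\section{Preliminaries}

We may assume $h\ge5$. A simple $K_h$-minor-free graph has $O(n)$ edges~\cite{Mad67}, and it stays $K_h$-minor-free when edges are subdivided. Auxiliary graphs may have parallel edges, but no loops.

\paragraph{Basic Definitions.}
We treat Laplacians as quadratic forms in vertex potentials $x$. For an edge $e=ab$ and a graph $H$, let
\[
L_e(x)=w_e(x_a-x_b)^2,\qquad L_H=\sum_{e\in E(H)}L_e .
\]
For nonnegative quadratic forms, $A\le B$ is meant pointwise, and $A\approx_\delta B$ means $\ee^{-\delta}B\le A\le \ee^{\delta}B$. The \emph{Schur complement} of $A$ onto a set $K$ of \emph{terminals} is
\[
A^K(x)=\min\{A(y): y_v=x_v\text{ for all }v\in K\}.
\]
Directly from the definitions, sums and Schur complements preserve $\le$ and $\approx_\delta$, and $(A^U)^K=A^K$ for $K\subseteq U$.

We use two classical facts about resistor networks (see~\cite[Chapter~2]{LP16}). The first is that $R_H$ obeys the triangle inequality. The second is Dirichlet's principle,
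\begin{equation}\label{eq:dirichlet}
L_H^{\{a,b\}}(x)=(x_a-x_b)^2/R_H(a,b).
\end{equation}
In particular, an edge $e=ab$, whether in $H$ or not, satisfies $L_e\le\tau L_H$ if and only if $w_eR_H(a,b)\le\tau$.

\paragraph{Graph Separators.}
The next theorem is due to Lipton and Tarjan for planar graphs, and to Bonnet, Korhonen, Le, Li and Masa\v{r}\'ik in general.

\begin{theorem}[\cite{LT79,BKLLM26}]\label{thm:sep}
Fix $h$. In an $N$-vertex $K_h$-minor-free graph one can find, in deterministic $O(N)$ time, a set of $O(\sqrt N)$ vertices whose removal leaves components of at most $2N/3$ vertices each.
\end{theorem}

A \emph{region} $P$ of $G$ is a set of edges, viewed as a graph on their endpoints, and $|P|$ is its number of edges. A vertex of $P$ is \emph{interior} if all its edges in $G$ belong to $P$. The other vertices of $P$ form the \emph{boundary} $\partial P$. We need the usual edge-balanced form of Theorem~\ref{thm:sep}.

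\begin{lemma}\label{lem:split}
A $K_h$-minor-free region with $m\ge2$ edges can be partitioned in $O(m)$ time into two regions that have at most $4m/5$ edges each and share $O(\sqrt m)$ vertices.
\end{lemma}
\begin{proof}
Subdivide each edge with ten new vertices, for a total of at most $12m$ vertices, and take a separator $S$ from Theorem~\ref{thm:sep}. An edge with a new vertex in $S$ forms a class by itself. Classify the other edges by the component containing their new vertices. Components have at most $8m$ vertices, so classes have at most $4m/5$ edges. Move classes into the first region, largest first, until it has at least $m/5$ edges. It then has at most $4m/5$ edges, and so does the remainder. A shared vertex lies in $S$ or is an end of an edge with a new vertex in $S$, so there are at most $2|S|$ of them.
\end{proof}

\paragraph{Random Matrices.}
For symmetric matrices, $\le$ is the order of their quadratic forms and $\|\cdot\|$ is the spectral norm. Lieb's concavity theorem gives
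$\E\tr\exp(A+Z)\le\tr\exp(A+\log\E\exp Z)$
for a fixed symmetric matrix $A$ and a random symmetric matrix $Z$~\cite[Corollary~3.3]{Tro12}. If $\|Z\|\le1$, then $\log\E\exp Z\le\E\exp Z-I\le\E(Z+Z^2)$. The function $\tr\exp$ is monotone. Treating one summand at a time, we therefore get, for independent symmetric $Z_i$ with $\|Z_i\|\le1$,
\begin{equation}\label{eq:lieb}
\E\tr\exp\Big(A+\sum_iZ_i\Big)\le\tr\exp\Big(A+\sum_i\E(Z_i+Z_i^2)\Big).
\end{equation}

\section{Dynamic Electrical Flow in Minor-Free Graphs}

We construct the sparsifiers in Section~\ref{sec:schur} and the data structure in Section~\ref{sec:dynamic}. The two parts are linked only through Lemma~\ref{lem:schur}.

\subsection{Approximate Schur Complement by Random Elimination}\label{sec:schur}

In this subsection $H$ is an arbitrary weighted graph with $N\le n$ vertices and $m$ edges, $K$ is a subset of its vertices, and $0<\delta\le1/2$. We assume $m\ge1$, since otherwise all claims are trivial. Numbers $\tau_e$ are \emph{scores} for $H$ if $L_e\le\tau_eL_H$ for every edge $e$ of $H$. For example, $\tau_e=1$ is always a valid choice. We write $T=\sum_e\tau_e$, and note that $T\ge1$.

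\paragraph{Random Elimination.}
Let $\theta=C\delta^{-1}\ln n$ for a large constant $C$, let $\rho=2\theta^2$, and let $q=\lceil\rho T\rceil$. The procedure \textsc{Eliminate}$(H,K,\tau,\delta)$ has two steps.
\begin{enumerate}
\item Form a graph $F$ on the vertices of $H$ from $q$ independent samples. Each sample is the edge $e$ with probability $p_e=\tau_e/T$, and is given weight $w_e/(qp_e)$.
\item While $F$ has $j\ge1$ non-terminal vertices, perform the following \emph{round}. Choose $v$ uniformly among the non-terminals with at most $4q/j$ incident edges. Let these edges be $va_i$, with weights $w_i$, and record the linear form
\[
\ell_v(x)=\sqrt d\,(x_v-\bar x),\qquad\text{where } d=\sum_iw_i,\quad \bar x=\frac1d\sum_iw_ix_{a_i}
\]
(with $\ell_v=0$ if $v$ is isolated). For each $i$ independently, draw an index $i'$ with probability $w_{i'}/d$ and, unless $a_i=a_{i'}$, add an edge $a_ia_{i'}$ of resistance $1/w_i+1/w_{i'}$. Delete $v$ and its edges.
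\end{enumerate}

\begin{lemma}\label{lem:elim}
Suppose that $\tau$ are scores for $H$. With high probability, \textsc{Eliminate} takes $\Ot(m+N+T\delta^{-2})$ time and ends with a graph $F$ on $K$ that has $\Ot(T\delta^{-2})$ edges and satisfies
\[
L_F+\sum_{v\notin K}\ell_v^2\approx_\delta L_H\qquad\text{and}\qquad L_F\approx_\delta L_H^K .
\]
\end{lemma}
\begin{proof}
No round increases the number of edges, so $F$ always has at most $q$ of them. Hence at least $j/2$ non-terminals are eligible in each round, and $O(\log n)$ uniform trials find one with high probability. The rest of the round handles $O(q/j)$ edges. Summing over $j$, and using binary search for all weighted sampling, we get the time bound.

At any moment after Step~1, let $M=L_F+\sum\ell_v^2$, where the sum is over the vertices deleted so far. Each $\ell_v$ involves only $v$ and vertices that outlive $v$. Whatever the terminal potentials are, we can thus make all $\ell_v$ vanish by choosing the other potentials in reverse order of deletion. So $M^K=L_F$ at the end, and it remains to prove that $M\approx_\delta L_H$.

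\emph{Every step is unbiased.} After Step~1 we have $\E M=L_H$. In a round, let $S_v(x)=\sum_iw_i(x_v-x_{a_i})^2$ be the form of the deleted edges, and let $X$ be the form of the new edges. Given $v$, symmetrizing in $i$ and $i'$ shows that
\begin{align*}
\E X(x)&=\sum_{i,i'}\frac{w_{i'}}{d}\cdot\frac{w_iw_{i'}}{w_i+w_{i'}}(x_{a_i}-x_{a_{i'}})^2
=\frac1{2d}\sum_{i,i'}w_iw_{i'}(x_{a_i}-x_{a_{i'}})^2\\
&=\sum_iw_i(x_{a_i}-\bar x)^2=S_v(x)-\ell_v(x)^2 .
\end{align*}
So, given $v$, the round adds $X-\E X$ to $M$, and $\E X\le S_v$.

\emph{Every edge is light.} Call an edge $f=ab$ \emph{light} if $L_f\le L_H/\rho$, or equivalently if its resistance is at least $\rho R_H(a,b)$. The samples of Step~1 are light because $\tau_e/(qp_e)=T/q\le1/\rho$. All later edges are light by induction and the triangle inequality.

In particular, all the forms above vanish on the kernel of $L_H$. We regard them as symmetric matrices on the quotient by this kernel, in a basis in which $L_H=I$. Suppose that $X=\sum_iX_i$, where the $X_i$ are independent and $0\le X_i\le I/\rho$. The matrices $Z_i=\pm\theta X_i$ satisfy $\|Z_i\|\le1$ and $Z_i^2\le X_i/2$. Hence~\eqref{eq:lieb} gives, for every fixed symmetric $A$,
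\begin{equation}\label{eq:step}
\E\tr\exp\big(A\pm\theta(X-\E X)\big)\le\tr\exp\big(A+\tfrac12\E X\big).
\end{equation}

\emph{The error stays small.} For the analysis, freeze $M$ as soon as $\|M-I\|>\delta/2$. Fix a sign and let $\Phi=\tr\exp(\pm\theta(M-I))$. By~\eqref{eq:step} with $A=0$, we have $\E\Phi\le \ee^{1/2}n$ after Step~1.

Now condition on the state before a round in which $M$ is not frozen, and put $A=\pm\theta(M-I)$. Then $S_v\le L_F\le M\le2I$. Each edge has two ends and $v$ is uniform among at least $j/2$ vertices, so $\E S_v\le(4/j)L_F\le(8/j)I$. The new value $\Phi'$ therefore satisfies
\[
\E\Phi'\le\E_v\tr\exp(A+S_v/2)\le\tr\exp(A+\E S_v)\le \ee^{8/j}\,\Phi .
\]
The first inequality is~\eqref{eq:step}, applied given $v$. The second is~\eqref{eq:lieb} for the single matrix $Z=S_v/2$, for which $0\le Z\le I$ and hence $Z+Z^2\le S_v$.

Frozen rounds leave $\Phi$ unchanged, and $\sum_{j\le n}1/j\le1+\ln n$. So $\E\Phi\le(\ee n)^9$ at the end. If $M$ is ever frozen, then $\Phi\ge \ee^{\theta\delta/2}=n^{C/2}$ for one of the two signs. By Markov's inequality this has probability at most $2(\ee n)^9n^{-C/2}$. Otherwise $\|M-I\|\le\delta/2$ at the end, which implies $M\approx_\delta L_H$.
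\end{proof}

\paragraph{Computing Scores.}
The same procedure turns the trivial scores into scores with a small sum.

\begin{lemma}\label{lem:scores}
With high probability, scores for $H$ with $T=O(N\log n)$ can be computed in $\Ot(m+N)$ time.
\end{lemma}
\begin{proof}
Run \textsc{Eliminate} with no terminals, all scores equal to $1$, and $\delta=1/2$. Discard the forms $\ell_v$ that are zero. By Lemma~\ref{lem:elim}, $M=\sum_v\ell_v^2$ satisfies $M/2\le L_H\le2M$. Consider an edge $e=ab$ of $H$. Since $L_e\le 2M$, the linear form $x_a-x_b$ vanishes wherever all $\ell_v$ do. It thus equals $\sum_v\gamma_v\ell_v(x)$ for some vector $\gamma$ depending only on $a$ and $b$. By Cauchy--Schwarz,
\[
L_e\le w_e\|\gamma\|^2M\le2w_e\|\gamma\|^2L_H .
\]

Draw independent uniform signs $y_v$, and find potentials $z$ with $\ell_v(z)=y_v$ for all the retained forms. Substitution in reverse order of deletion does this in $\Ot(m+N)$ time. Then $L_H(z)\le2M(z)\le2N$. Moreover, $z_a-z_b=\sum_v\gamma_vy_v$ has second moment $\|\gamma\|^2$ and fourth moment at most $3\|\gamma\|^4$. By the Paley--Zygmund inequality, $(z_a-z_b)^2\ge\|\gamma\|^2/2$ with probability at least $1/12$.

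Take $O(\log n)$ independent vectors $z$ of this kind and set $\tau_e=4\sum_zL_e(z)$. By a union bound over the pairs $a,b$, with high probability $\tau_e\ge2w_e\|\gamma\|^2$ for every edge, so these numbers are scores. Their sum is $4\sum_zL_H(z)=O(N\log n)$.
\end{proof}

\begin{lemma}\label{lem:schur}
There is an algorithm \textsc{Sparsify}$(H,K,\delta)$ that runs in $\Ot(m+N\delta^{-2})$ time and returns a graph $\widetilde H$ on $K$ with $\Ot(|K|\delta^{-2})$ edges. With high probability, $L_{\widetilde H}\approx_\delta L_H^K$.
\end{lemma}
\begin{proof}
Compute scores $\tau$ by Lemma~\ref{lem:scores} and run \textsc{Eliminate}$(H,K,\tau,\delta/2)$. This gives a graph on $K$ with $\Ot(N\delta^{-2})$ edges. Apply the same two steps to that graph. It has only $|K|$ vertices, so the result has $\Ot(|K|\delta^{-2})$ edges. If the bound on time or size is about to be exceeded, stop and return the graph with no edges. This happens only when one of the two lemmas fails, and it makes both bounds hold with certainty.
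\end{proof}

\subsection{A Fully Dynamic Algorithm: Proof of Theorem~\ref{thm:main}}\label{sec:dynamic}

\subsubsection{A Static Oracle for a List of Updates}

\begin{lemma}\label{lem:oracle}
For an $n$-vertex $K_h$-minor-free graph $G$, one can build a read-only oracle in $\Ot(n\eps^{-2})$ time with the following property. Given vertices $s\neq t$ and a list of at most $k$ updates that turn $G$ into $G'$, where $k\ge1$, the oracle takes $\Ot((k+\sqrt{nk})\eps^{-2})$ time and, with high probability, returns a $(1+\eps)$-approximation of $R_{G'}(s,t)$.
\end{lemma}

To prove the lemma we describe the oracle and then analyze a query. Let $\delta=\frac14\ln(1+\eps)=\Theta(\eps)$.

\paragraph{Data Structure.}
Starting from $E(G)$, apply Lemma~\ref{lem:split} recursively until single edges remain. This gives a binary tree of regions with $O(\log n)$ levels, and the regions on any one level are edge-disjoint. For each region $P$ in the tree, find $\partial P$ by comparing degrees in $P$ with degrees in $G$, and store
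\[
\widetilde P=\textsc{Sparsify}(P,\partial P,\delta).
\]
A region costs $\Ot(|P|\eps^{-2})$ time, so the total is $\Ot(n\eps^{-2})$. We also store $G$ and a sorted table that leads from each edge to its leaf. There are $O(n)$ regions, so with high probability $L_{\widetilde P}\approx_\delta L_P^{\partial P}$ for all of them. We assume this event, which does not involve the updates.

\paragraph{Handling Queries.}
Sort the list to write $G'=(G\setminus E^-)\cup E^+$. Here $E^-$ consists of the edges of $G$ that were deleted at some point, and $E^+$ of the inserted edges that are still present. \emph{Mark} all edges of $E^-$. At $s$, at $t$, and at each endpoint of an edge in $E^+$, also mark one incident edge of $G$, if there is one. This marks $O(k)$ edges.

Call a region of the tree \emph{marked} if it contains a marked edge, and let $P_1,\dots,P_g$ be the maximal unmarked regions. We find them in $\Ot(k)$ time by walking up from the marked leaves. Let $E_0$ consist of $E^+$ and the marked edges outside $E^-$. Then $G'$ is the edge-disjoint union of $E_0,P_1,\dots,P_g$. Keeping parallel edges, form the graph
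\[
H=E_0\cup\widetilde P_1\cup\dots\cup\widetilde P_g
\qquad\text{on the vertex set}\qquad
U=\{s,t\}\cup V(E_0)\cup\bigcup_i\partial P_i .
\]
Let $W$ be the total edge weight of \textsc{Sparsify}$(H,\{s,t\},\delta)$. Return $\ee^{2\delta}/W$, or $\infty$ if $W=0$.

\paragraph{Correctness.}
An interior vertex of $P_i$ has all its edges of $G$ in $P_i$. It therefore lies in no other $P_j$ and on no marked edge. By the marking rule it is not $s$, $t$ or an endpoint of an edge in $E^+$, so it is not in $U$. Minimizing $L_{G'}$ over the potentials outside $U$ thus splits into one separate problem for each region:
\[
L_{G'}^U=L_{E_0}+\sum_iL_{P_i}^{\partial P_i}\approx_\delta L_H .
\]
Take Schur complements onto $\{s,t\}$. By Lemma~\ref{lem:schur} and~\eqref{eq:dirichlet}, with high probability
\[
W\cdot(x_s-x_t)^2\;\approx_\delta\; L_H^{\{s,t\}}(x)\;\approx_\delta\; L_{G'}^{\{s,t\}}(x)=(x_s-x_t)^2/R_{G'}(s,t).
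\]
So the answer lies between $R_{G'}(s,t)$ and $\ee^{4\delta}R_{G'}(s,t)=(1+\eps)R_{G'}(s,t)$.

\paragraph{Query Time.}
Let $P$ have children $P'$ and $P''$. A boundary vertex of a child is either shared by the two children, or belongs to just one of them and lies in $\partial P$. Hence
\[
|\partial P'|+|\partial P''|\le|\partial P|+O\big(\sqrt{|P|}\big).
\]
Sum this inequality over all marked regions $P$ that are not leaves. The sum telescopes and the root has no boundary, so
\[
\sum_i|\partial P_i|\le\sum_{P\text{ marked}}O\big(\sqrt{|P|}\big)=O\big(\sqrt{nk}\,\log n\big).
\]
The last step is Cauchy--Schwarz on each level, where there are $O(k)$ marked regions with $O(n)$ edges in total. Thus $H$ has $\Ot(k+\sqrt{nk})$ vertices and $\Ot(k+\sqrt{nk}\,\eps^{-2})$ edges, and Lemma~\ref{lem:schur} gives the claimed time. This proves Lemma~\ref{lem:oracle}. \qed

\subsubsection{From the Static Oracle to Worst-Case Update Time}

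Let $T_{\mathrm{pre}}=\Ot(n\eps^{-2})$, with $T_{\mathrm{pre}}\ge n$, bound the time to build an oracle. Divide the updates into phases $0,1,2,\dots$ of length
\[
k=\lceil T_{\mathrm{pre}}\,\eps^2/r\rceil=\Ot(1+n/r),
\]
and let $G_i$ be the graph at the start of phase $i$. The preprocessing builds the oracle for $G_0$.

\paragraph{Handling Edge Insertions/Deletions.}
An update is appended to the list of its phase. During phase $i\ge1$ we also run one background job. It computes $G_i$ from $G_{i-1}$ and the list of phase $i-1$, in $O(n+k)$ time by radix sorting, and then builds the oracle for $G_i$. Each update executes a $1/k$ fraction of this job. The worst-case update time is therefore $O(1+T_{\mathrm{pre}}/k)=O(r\eps^{-2})$.

\paragraph{Handling Queries.}
A query in phase $i$ goes to the oracle for $G_{\max\{i-1,0\}}$, which is complete, together with the at most $2k$ updates made since that graph was current. By Lemma~\ref{lem:oracle}, the answer is a $(1+\eps)$-approximation with high probability, and the worst-case time is
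\[
\Ot\big((k+\sqrt{nk})\eps^{-2}\big)=\Ot\big((\sqrt n+n/\sqrt r)\eps^{-2}\big).
\]
Theorem~\ref{thm:main} follows. \qed

\end{document}
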